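\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jac}{\operatorname{Jac}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large \bf Convergence and order of the secant method for systems:\\
removing the general position hypothesis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This article deals with the secant method of Gauss, Bittner and Wolfe for $n$
equations in $n$ unknowns. For $n\ge2$ the method is not locally convergent, and its
classical theory assumes that the iterates stay in general position.
We prove that near a generic regular zero the unmodified method converges from all
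starting points within distance $\eps$, apart from a fraction $O(\eps^\gamma)$, $\gamma>0$.
Its order is exactly the positive root of $\tau^{n+1}=\tau^n+1$, and the secant
matrices converge to the Jacobian.
The exceptional fraction is also bounded below by a power of $\eps$.
For an open set of systems the convergent iterates become asymptotically collinear,
so that the classical hypothesis is typically false while its conclusion holds.
\end{abstract}

\section{Introduction}

In this article we prove that the secant method for a generic system of equations
$F(x)=0$ in $\R^n$, run without any safeguard, converges from most starting points
near a zero, and we find its exact order. The only assumptions are on the derivatives
of $F$ at the zero. Nothing is assumed about the iterates.

The method interpolates $F$ by an affine map at the last $n+1$ iterates and takes the
zero of this map as the next iterate, at the cost of one evaluation of $F$ per step.
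For $n=1$ it converges from any two distinct points near a simple zero, generically
with order $(1+\sqrt5)/2$. The case $n=2$ goes back to Gauss, and the general case to
Bittner \cite{Bittner} and Wolfe \cite{Wolfe}; see also Barnes \cite{Barnes}.

For $n\ge2$ the situation is different. The interpolation points may come close to a
hyperplane, and then the next iterate may be far away, however good the previous ones
were. The convergence theorem due to Bittner and Tornheim \cite{Bittner,Tornheim},
presented in \cite[Section 11.3]{OR}, therefore assumes that any $n$ consecutive steps
are uniformly linearly independent. It concludes that the R-order is at least the
positive root of $\tau^{n+1}=\tau^n+1$. Jankowska \cite{Jankowska} studies more closely
how the order depends on the position of the points, and a recent summary is in
\cite{BM}. These results are conditional: their hypothesis concerns the whole infinite
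sequence of iterates. They leave open whether the method converges from typical
starting points, and with what order. To our knowledge this question has not been
answered before.

The usual response has been to change the method. Gragg and Stewart \cite{GS} and
Mart\'{\i}nez \cite{Martinez} modify it to prevent linear dependence, and Broyden
\cite{Broyden} recalls its instability in his account of the origin of his own update.
The same difficulty occurs for the closely related Anderson acceleration, where Toth
and Kelley \cite{TK} assume that the extrapolation coefficients stay bounded, and
Chupin et al.\ \cite{CDLS} enforce a bound by adapting the number of stored points.

We keep the method and weaken the notion of convergence, in the way introduced by
Melbourne \cite{Melbourne} for heteroclinic cycles: the basin need not contain a
neighbourhood, but it must have density one. Two of our techniques also have
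precedents in dynamics. Podvigina, Castro and Labouriau \cite[Appendix A]{PCL} reduce a
return map to a piecewise monomial one, outside thin sets where leading terms cancel,
and estimate the measure of those sets. Bounding the contraction of volume through the
Jacobian of a high iterate is a device from complex dynamics, see Favre and Jonsson
\cite{FJ}. In numerical analysis, a result in a similar spirit is that of Gu \cite{Gu}
on doubly exponential convergence of cyclic steepest descent for quadratics from almost
every starting point.

Let $P$ be the leading nonlinear term of $F$ at the zero, and $p$ its degree.
Generically $p=2$. The proof has four steps:
\begin{itemize}
\item[(a)] approximate a fixed number of iterations, after rescaling, by a rational map,
outside a thin neighbourhood of an algebraic hypersurface;
\item[(b)] separate the logarithms of the errors, which satisfy a linear recurrence with
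growth rate $\tau$, from their directions, which follow $n+1$ interlaced orbits of $P$;
\item[(c)] bound the concentration of measure caused by a long block of iterations;
\item[(d)] discard, block by block, the starting points whose iterates come too close to
the hypersurface, and sum their measures.
\end{itemize}

The recurrence in step (b) is the classical one. The directions are the source of the
difficulty, since orbits of $P$ may merge or be chaotic. Thus no uniform distance from
the hypersurface can be expected, and the true iterates need not stay near any one orbit
of the rational map. This is why in step (c) we transport measure by the true iteration.

Step (d) succeeds because of one inequality. In $n+1$ iterations the logarithm of the
error is multiplied by $\tau^{n+1}$, whereas our bound for the logarithm of the density
is multiplied, on average, by little more than $p$. Since
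$\tau^{n+1}=\tau^n+p-1>p$, the sets that have to be avoided shrink faster than measure
can accumulate on them.

Section~\ref{secBack} contains the definitions and Section~\ref{secGen} some general
tools. The main result is Theorem~\ref{thMain}, whose algebraic part is proved in
Appendix~\ref{app}. In the rest of Section~\ref{secSecant} we treat starting points on a
fixed stencil, show that the exceptional set has positive measure, and show that the
classical hypothesis typically fails for an open set of systems.
Section~\ref{secConcl} discusses what remains open.

\section{Background}\label{secBack}

Let $F$ map an open subset of $\R^n$ to $\R^n$. A {\em start} is a tuple
$(x_0,\ldots,x_n)$ of points in its domain. For $k\ge n$ the {\em secant method} sets
\begin{equation}\label{method}
x_{k+1}=\sum_{j=0}^n c_jx_{k-n+j},\qquad\mbox{where}\quad
\sum_{j=0}^n c_jF(x_{k-n+j})=0,\quad \sum_{j=0}^n c_j=1 .
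\end{equation}
The step is defined when $F(x_{k-n}),\ldots,F(x_k)$ are defined and affinely
independent. Equivalently, $x_{k+1}=x_k-H_kF(x_k)$, where the matrix $H_k$ is determined by
$$
H_k\bigl(F(x_{j+1})-F(x_j)\bigr)=x_{j+1}-x_j,\qquad k-n\le j<k .
$$
If $H_k$ is invertible, then $x_{k+1}$ is the zero of the affine interpolant of $F$, whose
linear part is the {\em secant matrix} $H_k^{-1}$.
The classical hypothesis of {\em uniform general position} is
\begin{equation}\label{ugp}
\inf_{k\ge n}\left|\det\left(\frac{x_{k-n+1}-x_{k-n}}{|x_{k-n+1}-x_{k-n}|},\ldots,
\frac{x_k-x_{k-1}}{|x_k-x_{k-1}|}\right)\right|>0 .
\end{equation}

We write $B_\eps$ for the ball of radius $\eps$ centred at a zero $x^*$ of $F$.
Fractions of a set refer to Lebesgue measure.

\begin{definition}
The method is {\em essentially locally convergent} at $x^*$ if, for every neighbourhood
of $x^*$, the fraction of starts in $B_\eps^{n+1}$ whose iterates are all defined, remain in
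that neighbourhood and converge to $x^*$ tends to $1$ as $\eps\to0$.
\end{definition}

\begin{definition}
A sequence $x_k\to x^*$ has {\em exact order} $\tau$ if
$$
\lim_{k\to\infty}\frac{\log|x_{k+1}-x^*|}{\log|x_k-x^*|}=\tau .
$$
\end{definition}

In this case both the Q-order and the R-order, in the sense of \cite{OR}, equal $\tau$.

\begin{definition}\label{defFull}
A zero $x^*$ is {\em fully nonlinear of degree} $p\ge2$ if $F$ is of class $C^{p+1}$ near
$x^*$, the matrix $F'(x^*)$ is invertible, and
$$
F'(x^*)^{-1}F(x^*+x)=x+P(x)+O(|x|^{p+1}),
$$
where $P$ is a homogeneous polynomial map of degree $p$ with $\det P'\not\equiv0$.
\end{definition}

For $p=2$ the last condition says that the matrix $F''(x^*)[u,\cdot\,]$ is invertible for at
least one vector $u$. It holds, for instance, at a regular zero of a semilinear system
$Ax+(f_1(x_1),\ldots,f_n(x_n))=0$ where no $f_i''$ vanishes. The second derivatives for
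which it fails thus form a proper algebraic subset. In this sense a generic regular zero
of a $C^3$ map is fully nonlinear of degree $2$.

\section{General results}\label{secGen}

The results in this section do not refer to the secant method. They are of two kinds:
estimates for maps close to rational maps, and an estimate for a perturbed linear
recurrence. Throughout, $C$ denotes a positive constant that may change from line to line.
It never depends on the variables $t$, $\delta$, $\eta$, $\eps$, $k$, $\ell$ introduced below.

\subsection{Maps close to rational maps}

For a non-zero polynomial $w$ on $\R^q$ and $0<\eta\le1/2$, let
$$
K_w(\eta)=\{b\in\R^q:\ |b|\le1/\eta,\ |w(b)|\ge\eta\}.
$$
Since $\eta\le1/2$, constant factors can be absorbed in powers of $\eta$. In particular,
any fixed polynomial is bounded by $\eta^{-C}$ on $K_w(\eta)$. This gives three facts:
\begin{itemize}
\item[(K1)] if $w$ divides $\tilde w$, then $K_{\tilde w}(\eta)\subset K_w(\eta^C)$;
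\item[(K2)] the $\eta^C$-neighbourhood of $K_w(\eta)$ is contained in $K_w(\eta^2)$;
\item[(K3)] if $R$ is a rational map and $wR$ is polynomial, then $R$, $R'$ and $R''$ are
bounded by $\eta^{-C}$ on $K_w(\eta)$.
\end{itemize}

\begin{definition}
Let $f_t$ be a family of $C^1$ maps on open subsets of $\R^q$, each member of which comes
with a number $\delta>0$. For a rational map $R$ we write $f_t\approx R$ if there are a
non-zero polynomial $w$, with $wR$ polynomial, and a constant $a\ge1$ with the following
property. Whenever $0<\eta\le1/2$ and $\delta\le\eta^a$, the map $f_t$ is defined on
$K_w(\eta)$ and satisfies there
$$
|f_t-R|+\|f_t'-R'\|\le\delta\eta^{-a}.
$$
\end{definition}

We may always increase $a$. By (K1), at the cost of doing so, we may also replace $w$ by
any non-zero multiple. A rational self-map $R$ of $\R^q$ is {\em dominant} if
$\det R'\not\equiv0$. Its image then contains an open set, so compositions of dominant maps
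are well defined and dominant.

\begin{lemma}\label{lemComp}
Let $f_t\approx R$ and $g_t\approx S$, with polynomials $w_1$ and $w_2$, and suppose that
$w_2\circ R\not\equiv0$. Then $g_t\circ f_t\approx S\circ R$.
\end{lemma}

\begin{proof}
Let $w$ be the product of $w_1$, the numerator of $w_2\circ R$ and the denominators of
$S\circ R$. For $b\in K_w(\eta)$, (K1) and (K3) give $R(b)\in K_{w_2}(\eta^{C_1})$ for some
$C_1\ge1$. If $\delta\le\eta^a$ with $a$ large, then by (K2) the segment from $R(b)$ to
$f_t(b)$ lies in $K_{w_2}(\eta^{2C_1})$. On this set $S'$ and $S''$ are bounded by
$\eta^{-C}$, while $g_t-S$ and $g_t'-S'$ are bounded by $\delta\eta^{-C}$. The mean value
theorem and the chain rule give the result.
\end{proof}

The condition $w_2\circ R\not\equiv0$ is automatic when $R$ is dominant. Taking $g_t=S$ we
also see that $\approx$ respects sums, products, and quotients whose limiting denominator
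is not identically zero.

\begin{lemma}\label{lemMult}
Let $f_t\approx R$ with $R$ dominant. Then $w$ and $a$ can be chosen so that, whenever
$\delta\le\eta^a$, the map $f_t$ is at most $C$-to-one on $K_w(\eta)$ and satisfies there
$$
|\det f_t'|\ge\tfrac12|\det R'|\ge\eta^a .
$$
\end{lemma}

\begin{proof}
Multiply $w$ by the numerator of $\det R'$. Then $(R')^{-1}$ and $R''$ are bounded by
$\eta^{-C}$ on $K_w(\eta^2)$, and the inequalities for the determinants follow when $a$ is
large.

Let $r=\eta^{C_1}$. Choose first $C_1$ and then $a$ so large that, for every
$b\in K_w(\eta)$, the closed ball of radius $2r$ about $b$ lies in $K_w(\eta^2)$, every $x$ in
this ball satisfies
$$
\|R'(b)^{-1}R'(x)-I\|\le\tfrac12,\qquad \|R'(b)^{-1}f_t'(x)-I\|\le\tfrac12,
$$
and $|R'(b)^{-1}(R(b)-f_t(b))|\le r/2$.

The map $f_t$ is injective on each such ball. Hence the solutions $b\in K_w(\eta)$ of
$f_t(b)=z$ are more than $2r$ apart. For each of them,
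$x\mapsto x-R'(b)^{-1}(R(x)-z)$ is a contraction of the closed ball of radius $r$ about $b$
into itself. Its fixed point is a solution of the polynomial system $wR-wz=0$ at which the
Jacobian matrix $wR'$ is invertible. Different $b$ give different fixed points, and
B\'ezout's theorem bounds the number of such solutions in terms of the degrees of $w$ and
$wR$.
\end{proof}

The next estimate is standard.

\begin{lemma}\label{lemSub}
Let $w$ be a non-zero polynomial of degree at most $d$, where $d\ge1$. For $0<\eta\le1$, the
part of a fixed bounded set where $|w|<\eta$ has measure at most $C\eta^{1/d}$.
\end{lemma}

\begin{proof}
We may assume that $w$ has degree exactly $d$ and, after a rotation, that the coefficient
of $b_1^d$ is not zero. With the other variables fixed, $|w|<\eta$ forces $b_1$ to lie within
$C\eta^{1/d}$ of one of $d$ complex roots. Now apply Fubini's theorem.
\end{proof}

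\subsection{A perturbed recurrence}

From now on $\tau>1$ is the positive root of
\begin{equation}\label{tau}
\tau^{n+1}=\tau^n+p-1,
\end{equation}
and $\chi=\tau^{-2n}/4$.

\begin{lemma}\label{lemRec}
Given $1<\sigma<\tau$, there are $0<\kappa_0\le\chi/4$ and $\sigma<\sigma_1<\tau$ with the
following property. Let $\Lambda>0$, and let $s_0,s_1,\ldots$ be a finite or infinite
sequence with
$$
|s_j-\Lambda|\le\kappa_0\Lambda\quad(0\le j\le n),\qquad
|s_{k+1}-s_k-(p-1)s_{k-n}|\le\kappa_0\Lambda\sigma^k\quad(k\ge n).
$$
Then
\begin{equation}\label{recBounds}
\tfrac12\Lambda\tau^{k-n}\le s_k\le2\Lambda\tau^k\quad(k\ge0),\qquad
s_{k+1}-s_k\ge\chi\Lambda\tau^k\quad(k\ge n).
\end{equation}
If the sequence is infinite, then $s_k=\theta\tau^k+O(\sigma_1^k)$ for some $\theta>0$.
\end{lemma}

\begin{proof}
By \eqref{tau}, the numbers $z_k=s_k/(\Lambda\tau^k)$ satisfy
$$
z_{k+1}=\tau^{-1}z_k+(1-\tau^{-1})z_{k-n}+\zeta_k,\qquad
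\sum_k|\zeta_k|\le\frac{\kappa_0}{\tau-\sigma}.
$$
By induction, every $z_k$ is within $\kappa_0/(\tau-\sigma)$ of the interval
$[(1-\kappa_0)\tau^{-n},1+\kappa_0]$, which contains $z_0,\ldots,z_n$. For small $\kappa_0$ this
gives the first part of \eqref{recBounds}. The second follows from
$s_{k+1}-s_k\ge s_{k-n}-\kappa_0\Lambda\tau^k\ge(2\chi-\kappa_0)\Lambda\tau^k$.

For an infinite sequence, the product of $\sum s_kz^k$ and $1-z-(p-1)z^{n+1}$ is holomorphic
in $|z|<1/\sigma$. By the triangle inequality, the only zero of the second factor in
$|z|\le1/\tau$ is $z=1/\tau$, and it is simple. Hence $s_k=\theta\tau^k+O(\sigma_1^k)$, where
$\sigma_1<\tau$ depends only on $n$, $p$ and $\sigma$. By \eqref{recBounds}, $\theta>0$.
\end{proof}

\section{The secant method near a fully nonlinear zero}\label{secSecant}

\subsection{Description}

Let $x^*$ be a fully nonlinear zero of degree $p$. Multiplying $F$ on the left by an
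invertible matrix does not change the iterates, so in the proofs we take $x^*=0$ and
$F'(0)=I$. We restrict $F$ to a ball on which it is a diffeomorphism with
$\|F'-I\|\le1/2$. Its inverse has the form $F^{-1}(y)=y-N(y)$, where
\begin{equation}\label{N}
N(y)=P(y)+O(|y|^{p+1}),\qquad N'(y)=P'(y)+O(|y|^p).
\end{equation}
We work with the residuals $y_k=F(x_k)$. For $y=(y_0,\ldots,y_n)$ put
$$
D_j(y)=(-1)^j\det(y_0,\ldots,y_{j-1},y_{j+1},\ldots,y_n).
$$
Then $\sum_jD_j(y)y_j=0$, and the $y_j$ are affinely independent if and only if
$\sum_jD_j(y)\ne0$. Thus $c_j=D_j/\sum_iD_i$, and one step of \eqref{method} is
\begin{equation}\label{step}
x_{n+1}=-\frac{\sum_jD_j(y)N(y_j)}{\sum_jD_j(y)},\qquad y_{n+1}=F(x_{n+1}).
\end{equation}

The residuals have very different lengths, so we rescale each one separately. Let
$0\le r\le n$ and $0<\delta\le1$. A {\em scale of type $r$ and size $\delta$} is a tuple
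$t=(t_0,\ldots,t_n)$ of positive numbers with
$$
t_0=\cdots=t_r\le\delta,\qquad t_{j+1}\le\delta t_j\quad(r\le j<n).
$$
We extend it by
\begin{equation}\label{scales}
t_{k+1}=t_k\,t_{k-n}^{\,p-1},\qquad k\ge n .
\end{equation}
Then $(t_1,\ldots,t_{n+1})$ is a scale of type $\max\{r-1,0\}$ and size $\delta$. Type $n$
describes the start, and type $0$ describes the iteration after $n$ or more steps.

On $(\R^n\setminus\{0\})^{n+1}$ we use the measure
$$
d\nu=\prod_{j=0}^n\frac{db_j}{|b_j|^n},
$$
which is invariant under all the rescalings $b_j\mapsto t_jb_j$. The Jacobian with respect
to $\nu$ of a map $f=(f_0,\ldots,f_n)$ is
$$
\Jac f(b)=|\det f'(b)|\prod_{j=0}^n\frac{|b_j|^n}{|f_j(b)|^n}.
$$
By the change of variables formula, if a $C^1$ map $f$ is at most $C$-to-one on a Borel set
$E$ and $\Jac f\ge\beta>0$ on $E$, then the image measure satisfies
\begin{equation}\label{push}
f_*(\nu|_E)\le C\beta^{-1}\nu .
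\end{equation}
Finally, let $\Omega=\{b:\ 1/2<|b_j|\le1\mbox{ for all }j\}$. The rescalings of $\Omega$ in which
every $t_j$ is an integer power of $2$ are called {\em cells}. They form a partition of
$(\R^n\setminus\{0\})^{n+1}$.

\subsection{Convergence and order}

Our main result is the following.

\begin{theorem}\label{thMain}
Let $x^*$ be a fully nonlinear zero of $F$ of degree $p$, and let $\tau$ be given by
\eqref{tau}. There are constants $\gamma>0$, $C$ and $1<\sigma_1<\tau$ such that, for every
sufficiently small $\eps$, all starts in $B_\eps^{n+1}$ apart from a fraction at most
$C\eps^\gamma$ have the following properties:
\begin{itemize}
\item[(i)] all iterates are defined, all $H_k$ are invertible, and
$|x_k-x^*|\le2\eps^{\tau^{k-n}/2}$;
\item[(ii)] $\log|x_k-x^*|=-\theta\tau^k+O(\sigma_1^k)$ as $k\to\infty$, where $\theta>0$ and the
implied constant depend on the start;
\item[(iii)] $H_k^{-1}\to F'(x^*)$;
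\item[(iv)] with $y_k=F'(x^*)^{-1}F(x_k)$, the angle between the lines spanned by $y_{k+1}$
and $P(y_{k-n})$ tends to zero.
\end{itemize}
In particular, the secant method is essentially locally convergent at $x^*$, with exact
order $\tau$.
\end{theorem}

For $p=2$ the order is $1.4655\ldots$ in the plane and $1.3802\ldots$ in $\R^3$.

The proof rests on a description of a block of $L=m(n+1)$ iterations, where $m\ge1$ is
fixed. Let $P^m$ be the $m$-th iterate of $P$, and put
\begin{equation}\label{V}
V(b)=\prod_{j=0}^n\det(P^m)'(b_j),\qquad d=n(n+1)(p^m-1).
\end{equation}
Since $P$ is dominant, $V$ is a non-zero polynomial of degree $d$.

\begin{lemma}\label{lemBlock}
For each $m$ there are a non-zero polynomial $w$ and constants $a\ge1$ and $C$ with the
following property. Let $t$ be a scale of type $0$ or $n$ and size $\delta$, and let
$0<\eta\le1/2$ with $\delta\le\eta^a$. Then for $b\in K_w(\eta)$ the residuals generated from
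$y_j=t_jb_j$, $0\le j\le n$, are defined up to $y_{L+n}$, and:
\begin{itemize}
\item[(i)] $\eta^a\le|y_k|/t_k\le\eta^{-a}$ for $0\le k\le L+n$;
\item[(ii)] for $n\le k<L+n$ we have $\|H_k-I\|\le\delta\eta^{-a}$ and, if $t$ has type $0$,
$$\sin^2\angle\bigl(y_{k+1},P(y_{k-n})\bigr)\le\delta\eta^{-a};$$
\item[(iii)] the map $\Psi_t(b)=(y_L,\ldots,y_{L+n})$ is at most $C$-to-one on $K_w(\eta)$, and
$\Jac\Psi_t\ge\eta^a$ there;
\item[(iv)] if $t$ has type $0$, then $\Jac\Psi_t\ge|V|/C$ on $K_w(\eta)\cap\Omega$.
\end{itemize}
\end{lemma}

The lemma is proved in Appendix~\ref{app}. We need no information on how $w$, $a$ and $C$
grow with $m$. Only the degree of $V$ matters.

\begin{proof}[Proof of Theorem~\ref{thMain}]
{\em Choice of constants.} By \eqref{tau}, $\tau^{n+1}>p$. In view of \eqref{V}, we can
therefore fix $m$ so large that
\begin{equation}\label{gap}
\omega:=2d+1<(\tau^{n+1})^m=\tau^L .
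\end{equation}
Take $w$ and $a$ from Lemma~\ref{lemBlock}, and let $d_w=\max\{1,\deg w\}$. Take $\kappa_0$ and
$\sigma_1$ from Lemma~\ref{lemRec} with $\sigma=\omega^{1/L}$, and put
$$
\kappa=\frac{\kappa_0}{(p+1)a^2d_w},\qquad \Lambda=\log\frac1\eps .
$$
We use the thresholds
$$
\beta_\ell=\eps^{\kappa a\omega^\ell}\quad(\ell\ge0),\qquad
\eta_0=\eps^\kappa,\qquad \eta_\ell=\beta_\ell^{\,d_w}\quad(\ell\ge1).
$$
They satisfy
\begin{equation}\label{etas}
(p+1)\,a\log(1/\eta_\ell)\le\kappa_0\Lambda\omega^\ell,\qquad \ell\ge0 .
\end{equation}
We take $\eps$ so small that $\eps^{\chi/2}\le1/2$ and $\eta_0\le1/(2\sqrt{n+1})$. Then any $b$
with all $|b_j|\le2$ and $|w(b)|\ge\eta_\ell$ belongs to $K_w(\eta_\ell)$.

\medskip\noindent
{\em Selection of the starts.} Write $Y_\ell=(y_{\ell L},\ldots,y_{\ell L+n})$ and
$s_k=-\log|y_k|$. We proceed in stages. At stage $\ell$ we discard some starts, and for the
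others we apply Lemma~\ref{lemBlock} to $Y_\ell$, with $\eta=\eta_\ell$ and a scale of size
$\delta_\ell\le\eta_\ell^{2a}$.

At stage $0$ take $t=(\eps,\ldots,\eps)$ and $b=Y_0/\eps$, so that $|b_j|\le2$. This scale has
type $n$ and size $\delta_0=\eps$, and $\delta_0\le\eta_0^{2a}$ by \eqref{etas}. Discard the
start if $|w(b)|<\eta_0$.

Suppose that a start has survived stages $0,\ldots,\ell-1$. Then its residuals are defined up
to $y_{\ell L+n}$. By \eqref{scales}, the numbers $\log t_k$ used in any one stage satisfy the
recurrence of Lemma~\ref{lemRec} without error. Hence Lemma~\ref{lemBlock}(i) and
\eqref{etas} give, for $i<\ell$ and $iL+n\le k<(i+1)L+n$,
$$
|s_{k+1}-s_k-(p-1)s_{k-n}|\le(p+1)\,a\log(1/\eta_i)
\le\kappa_0\Lambda\omega^i\le\kappa_0\Lambda\sigma^k .
$$
They also give $|s_j-\Lambda|\le\kappa_0\Lambda$ for $j\le n$. So \eqref{recBounds} holds for
$s_0,\ldots,s_{\ell L+n}$.

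Let $t$ be the scale of the cell containing $Y_\ell$, and write $y_{\ell L+j}=t_jb_j$ with
$b\in\Omega$. Since $\ell L\ge n$, \eqref{recBounds} shows that $t$ has type $0$ and size
$$
\delta_\ell:=2\eps^{\chi\tau^{\ell L}}\le\eps^{\chi\tau^{\ell L}/2}
\le\eps^{\kappa_0\omega^\ell}\le\eta_\ell^{2a},
$$
where we used \eqref{gap} and \eqref{etas}. It also shows that, as the surviving start
varies, the number of cells that can occur is at most
\begin{equation}\label{cells}
M_\ell=(C\Lambda\tau^{\ell L})^{n+1}.
\end{equation}
At stage $\ell$ discard the start if
\begin{equation}\label{bad}
|w(b)|<\eta_\ell\qquad\mbox{or}\qquad|V(b)|<\beta_\ell .
\end{equation}
Otherwise Lemma~\ref{lemBlock} applies to $Y_\ell$, and the induction continues.

\medskip\noindent
{\em The starts that are never discarded.} For these, all iterates are defined and
Lemma~\ref{lemRec} applies to the infinite sequence $s_k$. Since $|y_k|/2\le|x_k|\le2|y_k|$,
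we obtain (ii) and the bound in (i). At stage $\ell$ the bound in Lemma~\ref{lemBlock}(ii) is
$\delta_\ell\eta_\ell^{-a}\le\eta_\ell^a$, which is at most $1/2$ and tends to zero. This gives the
invertibility of $H_k$, together with (iii) and (iv).

\medskip\noindent
{\em The measure of the discarded starts.} Let $\mu$ be normalised Lebesgue measure on
$B_\eps^{n+1}$. Under $\mu$, the point $b=Y_0/\eps$ has a density bounded by $C$ and supported in
$\{|b_j|\le2\}$. By Lemma~\ref{lemSub}, the measure discarded at stage $0$ is at most
$C\eps^{\kappa/d_w}$.

For $\ell\ge1$, restrict $\mu$ to the starts that survive stages $0,\ldots,\ell-1$, and let
$\mu_\ell$ be the image of this measure under $Y_\ell$. We construct numbers $A_\ell$ with
$\mu_\ell\le A_\ell\,\nu$. On $\{|b_j|\le2\}$ Lebesgue measure is at most $C\nu$. So by
Lemma~\ref{lemBlock}(iii) and \eqref{push} we can take
$$
A_1=C\eta_0^{-a}=C/\beta_0 .
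$$
The measure $\mu_\ell$ is carried by at most $M_\ell$ cells, whose scales have type $0$ and size
$\delta_\ell$. On the part of such a cell where \eqref{bad} fails, the map
$Y_\ell\mapsto Y_{\ell+1}$ is at most $C$-to-one and has Jacobian at least $\beta_\ell/C$, by
Lemma~\ref{lemBlock}(iii) and (iv). Summing \eqref{push} over the cells, we can take
$$
A_{\ell+1}=CM_\ell A_\ell/\beta_\ell .
$$

On $\Omega$ the measure $\nu$ has bounded density. By Lemma~\ref{lemSub}, the part of a cell
where \eqref{bad} holds has $\nu$-measure at most
$C(\eta_\ell^{1/d_w}+\beta_\ell^{1/d})\le C\beta_\ell^{1/d}$. Moreover,
$$
\beta_0\beta_1\cdots\beta_{\ell-1}\ge\beta_\ell^{1/(\omega-1)}=\beta_\ell^{1/(2d)} .
$$
Hence the measure discarded at stage $\ell\ge1$ is at most
$$
CA_\ell M_\ell\,\beta_\ell^{1/d}\le C^{\ell+1}M_1\cdots M_\ell\,\beta_\ell^{1/(2d)} .
$$
By \eqref{cells}, the logarithm of $C^{\ell+1}M_1\cdots M_\ell$ is at most $C\ell(\ell+\log\Lambda)$.
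For small $\eps$ this is less than $\kappa a\omega^\ell\Lambda/(4d)$, simultaneously for all
$\ell\ge1$. Since $\omega^\ell\ge2d\ell$, the measure discarded at stage $\ell$ is then at most
$$
\beta_\ell^{1/(4d)}\le\eps^{\kappa a\ell/2}.
$$
Summing over $\ell$ proves the theorem with $\gamma=\min\{\kappa/d_w,\kappa a/2\}$.
\end{proof}

\begin{remark}
In Wolfe's version \cite{Wolfe} the point dropped at each step is the one with the largest
residual, rather than the oldest. For a start that is never discarded, \eqref{recBounds} and
$\kappa_0\le\chi/4$ give $s_{k+1}-s_j\ge\chi\Lambda/2$ for all $k\ge n$ and $j\le k$. So for
small $\eps$ each new residual is smaller than all earlier ones, in any fixed norm. If none
of the $(n+1)!$ orderings of a start is discarded, Wolfe's version therefore coincides with
\eqref{method} for the ordering by decreasing residuals. Thus it too is essentially locally
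convergent, with exact order $\tau$.
\end{remark}

In practice a start is often built from one point, one step length and a fixed stencil.

\begin{corollary}\label{corStencil}
Let $x^*$ be as in Theorem~\ref{thMain}. For almost every $(v_1,\ldots,v_n)\in(\R^n)^n$, the set
of $(x,h)\in\R^n\times\R$ for which the start $(x,x+hv_1,\ldots,x+hv_n)$ gives convergence to
$x^*$ with exact order $\tau$ has density one at $(x^*,0)$.
\end{corollary}

\begin{proof}
Restrict $v$ to a fixed ball, and let $g_\eps(v)$ be the fraction of $B_\eps\times(-\eps,\eps)$ for
which the conclusion fails. Put $\alpha=\gamma/(n^2+1)$. For fixed $h$ with
$\eps^{1+\alpha}\le|h|<\eps$, the start lies in $B_{C\eps}^{n+1}$ and is a linear function of $(x,v)$
with determinant $h^{n^2}$. By Theorem~\ref{thMain}, the failing pairs $(x,v)$ have measure at
most $C\eps^{n(n+1)+\gamma}|h|^{-n^2}\le C\eps^{n+\alpha}$. The remaining $h$ form a fraction
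$\eps^\alpha$ of $(-\eps,\eps)$, so $\int g_\eps\,dv\le C\eps^\alpha$. Hence $\sum_ig_{2^{-i}}(v)$ is finite
for almost every $v$. Since $g_\eps\le2^{n+1}g_{2^{-i}}$ for $2^{-i-1}<\eps\le2^{-i}$, for these $v$
we have $g_\eps(v)\to0$.
\end{proof}

\subsection{Exceptional starts and general position}

In this subsection $n\ge2$. We first show that the exceptional fraction in
Theorem~\ref{thMain} cannot decay faster than a power of $\eps$. In particular, the theorem
does not hold for almost all starts.

\begin{theorem}\label{thLower}
Let $n\ge2$ and let $x^*$ be a fully nonlinear zero of degree $p$. For small $\eps$, a fraction
at least $\eps^p/C$ of the starts in $B_\eps^{n+1}$ have $|x_{n+1}-x^*|\ge1$.
\end{theorem}

\begin{proof}
The polynomial map $P(2b_1-b_2)-2P(b_1)+P(b_2)$ is not identically zero, since it equals
$(2^p-2)P(b_1)$ when $b_2=0$. Choose linearly independent $b_1^*,\ldots,b_n^*$ at which it does
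not vanish, and put $b_0^*=2b_1^*-b_2^*$. By homogeneity we may assume that all $|b_j^*|<1/2$.
The linear relation among the $b_j^*$ is unique up to a factor, so at $b^*$ we have
$(D_0,\ldots,D_n)=D_0\,(1,-2,1,0,\ldots,0)$ with $D_0\ne0$. Therefore
$$
\sum_jD_j(b^*)=0,\qquad \sum_jD_j(b^*)P(b_j^*)\ne0 .
$$
By \eqref{N} and \eqref{step}, for $y=\eps b$ with $b$ in a fixed small neighbourhood of $b^*$,
$$
|x_{n+1}|\ge\frac{\eps^p}{C_1\left|\sum_jD_j(b)\right|}.
$$
The sum $\sum_jD_j$ is affine in $b_0$. Its gradient at $b^*$ is not zero, because replacing
$b_0^*$ by $0$ changes its value to $D_0(b^*)$. So the part of the neighbourhood where
$0<|\sum_jD_j|\le\eps^p/C_1$ has measure at least $\eps^p/C$. The corresponding starts
$x_j=F^{-1}(\eps b_j)$ lie in $B_\eps^{n+1}$ and fill a comparable fraction of it.
\end{proof}

Next we show that Theorem~\ref{thMain} cannot be obtained by verifying the classical
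hypothesis.

\begin{theorem}\label{thLine}
Let $n\ge2$ and $p=2$. There is a non-empty open set of quadratic maps $P$ with
$\det P'\not\equiv0$ for which the following holds. There is a unit vector $v$ such that, for
every start with properties (i)--(iv) of Theorem~\ref{thMain}, the normalised steps
$(x_{k+1}-x_k)/|x_{k+1}-x_k|$ approach $\{v,-v\}$. In particular, \eqref{ugp} fails for all
starts in $B_\eps^{n+1}$ apart from a fraction at most $C\eps^\gamma$.
\end{theorem}

\begin{proof}
Let $P$ be close to $x\mapsto(|x|^2,0,\ldots,0)$, with $\det P'\not\equiv0$. Then
$\hat P(u)=P(u)/|P(u)|$ is an even self-map of the unit sphere that is $C^1$-close to a
constant. It has Lipschitz constant at most $1/2$, and hence a fixed point $v$. Let $r_k$ be
the distance from $y_k/|y_k|$ to $\{v,-v\}$. Property (iv) gives $r_{k+1}\le r_{k-n}/2+o(1)$, so
$r_k\to0$. By property (ii), $x_{k+1}-x_k=-y_k+o(|y_k|)$, and the result follows.
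\end{proof}

\begin{remark}
Some condition on the nonlinear terms is necessary in Theorem~\ref{thMain}. If one
component of $F$ is affine, it vanishes at every $x_k$ with $k>n$. Then
$F(x_{n+1}),\ldots,F(x_{2n+1})$ lie in a hyperplane, and $x_{2n+2}$ is not defined for any start.
\end{remark}

\section{Conclusion}\label{secConcl}

For a generic system, in any dimension, the secant method attains its classical order
from a set of starts of density one, without safeguards and without a hypothesis on the
iterates. Loss of general position may be typical, but it happens too slowly to affect
the order or the convergence of the secant matrices.

Our results concern exact arithmetic, and so do not conflict with the instability
observed in the presence of rounding errors. We have not tried to optimise $\gamma$, which
by Theorem~\ref{thLower} is at most $p$ when $n\ge2$. Corollary~\ref{corStencil} covers almost
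every stencil, but not a prescribed one such as the coordinate vectors.

It would be of interest to treat zeros with $\det P'\equiv0$ at which no combination of the
equations is affine. There the directions of the errors approach a proper subvariety, and
terms of higher degree may take part in determining the order.

\appendix

\section{Lemmas for the block estimate}\label{app}

Here we prove Lemma~\ref{lemBlock}. All families are indexed by the scales $t$ of a fixed
type, and the number $\delta$ in the relation $\approx$ is the size of the scale. For
$b=(b_0,\ldots,b_n)$ define
$$
\rho_n(b)=-\frac{\sum_{j=0}^nD_j(b)P(b_j)}{\sum_{j=0}^nD_j(b)},\qquad
\rho_r(b)=-\frac{\sum_{j=0}^rD_j(b)P(b_j)}{D_n(b)}\quad(0\le r<n),
$$
and let $R_r(b)=(b_1,\ldots,b_n,\rho_r(b))$.

\begin{lemma}\label{lemStep}
Let $t$ have type $r$ and let $y_j=t_jb_j$ for $0\le j\le n$. Then, as functions of $b$,
$$
\left(\frac{y_1}{t_1},\ldots,\frac{y_{n+1}}{t_{n+1}}\right)\approx R_r,\qquad H_n\approx I .
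$$
If $r=0$, then also $\sin^2\angle(y_{n+1},P(y_0))\approx0$.
\end{lemma}

\begin{proof}
For $0<s\le\delta$ put $N_s(z)=s^{-p}N(sz)$ and $F_s(z)=s^{-1}F(sz)$. By \eqref{N} and Taylor's
theorem, $N_s\approx P$ and $F_s\approx{\rm id}$. We have $D_j(y)=t_j^{-1}(t_0\cdots t_n)D_j(b)$ and
$t_{n+1}=t_0^{p-1}t_n$, so \eqref{step} becomes
\begin{equation}\label{rescaled}
\frac{x_{n+1}}{t_{n+1}}=
-\frac{\sum_j(t_j/t_0)^{p-1}D_j(b)N_{t_j}(b_j)}{\sum_j(t_n/t_j)D_j(b)} .
\end{equation}
In the numerator, $(t_j/t_0)^{p-1}$ equals $1$ for $j\le r$ and is at most $\delta$ otherwise. In
the denominator, $t_n/t_j$ equals $1$ if $r=n$ or $j=n$, and is at most $\delta$ otherwise. By
Lemma~\ref{lemComp}, $x_{n+1}/t_{n+1}\approx\rho_r$, and then
$y_{n+1}/t_{n+1}=F_{t_{n+1}}(x_{n+1}/t_{n+1})\approx\rho_r$.

The affine map $y\mapsto x_{n+1}+H_ny$ sends $y_j$ to $x_j=y_j-N(y_j)$. Hence
$$
(H_n-I)b_j=-t_j^{p-1}N_{t_j}(b_j)-\frac{t_{n+1}}{t_j}\cdot\frac{x_{n+1}}{t_{n+1}}\approx0,
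\qquad 0\le j<n,
$$
because $t_j^{p-1}$ and $t_{n+1}/t_j$ are at most $\delta$. Multiplying by the inverse of the
matrix $(b_0,\ldots,b_{n-1})$, which is rational in $b$, gives $H_n\approx I$.

Finally, $\sin^2\angle(z,P(b_0))$ is a rational function of $(z,b_0)$ with denominator
$|z|^2|P(b_0)|^2$. The vector $\rho_0(b)$ is a multiple of $P(b_0)$ and is not identically zero,
so the last claim also follows from Lemma~\ref{lemComp}.
\end{proof}

Put $J(u)=|\det P'(u)|\,|u|^n/|P(u)|^n$. This function does not change when $u$ is multiplied
by a non-zero real number.

\begin{lemma}\label{lemDom}
All the maps $R_r$ are dominant, and $\Jac R_0(b)=(1-1/p)\,J(b_0)$.
\end{lemma}

\begin{proof}
We have $\det R_r'=\pm\det(\partial\rho_r/\partial b_0)$. Write $\rho_0=\lambda P(b_0)$ with
$\lambda=-D_0/D_n$. Here $D_0$ does not depend on $b_0$, and $D_n=\xi^{T}b_0$ with a vector $\xi$
that does not depend on $b_0$. By Euler's identity $P'(b_0)b_0=pP(b_0)$,
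$$
\frac{\partial\rho_0}{\partial b_0}=\lambda P'(b_0)\left(I-\frac{b_0\xi^{T}}{p\,\xi^{T}b_0}\right),
\qquad
\det\frac{\partial\rho_0}{\partial b_0}=\Bigl(1-\frac1p\Bigr)\lambda^n\det P'(b_0).
$$
So $R_0$ is dominant. The formula for $\Jac R_0$ follows since $|\rho_0|=|\lambda|\,|P(b_0)|$.

For any $r$, the computation that led to \eqref{rescaled} shows that
$s^{-n}\rho_r(b_0,sb_1,\ldots,s^nb_n)$ is a rational function of $(b,s)$ which, where $D_n(b)\ne0$,
is regular at $s=0$ and equals $\rho_0(b)$ there. For generic $b$ and small $s\ne0$, its
derivative with respect to $b_0$ is therefore invertible. Hence $R_r$ is dominant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemBlock}]
We may treat the two types separately, and then multiply the two polynomials and take the
larger constants.

The successive scales $(t_i,\ldots,t_{i+n})$ all have size $\delta$, and their type drops by one at
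each step until it reaches $0$. Apply the corresponding maps $R_r$ in turn to $b$. This
defines rational functions $b_{n+1},\ldots,b_{L+n}$ of $b$. By Lemma~\ref{lemDom}, each map
$b\mapsto(b_i,\ldots,b_{i+n})$ is dominant. Lemmas~\ref{lemStep} and \ref{lemComp} then give, by
induction on $i$,
$$
\left(\frac{y_i}{t_i},\ldots,\frac{y_{i+n}}{t_{i+n}}\right)\approx(b_i,\ldots,b_{i+n}),
\qquad 0\le i\le L .
$$
For $n\le k<L+n$ they also give $H_k\approx I$ and, for type $0$,
$\sin^2\angle(y_{k+1},P(y_{k-n}))\approx0$. This proves (ii).

No $b_k$ is identically zero, so we may multiply $w$ by the numerators of all the $|b_k|^2$.
Then $\eta^C\le|b_k|\le\eta^{-C}$ on $K_w(\eta)$ and, for large $a$,
\begin{equation}\label{comparable}
\tfrac12|b_k|\le|y_k|/t_k\le2|b_k| .
\end{equation}
This proves (i).

Let $R(b)=(b_L,\ldots,b_{L+n})$. Apply Lemma~\ref{lemMult} to
$(y_L/t_L,\ldots,y_{L+n}/t_{L+n})\approx R$. Rescaling changes neither multiplicities nor
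Jacobians with respect to $\nu$. So $\Psi_t$ is at most $C$-to-one on $K_w(\eta)$, and by
\eqref{comparable} it satisfies there
\begin{equation}\label{jacs}
\Jac\Psi_t\ge\Jac R/C,\qquad \Jac R\ge\eta^C .
\end{equation}
After increasing $a$, this proves (iii).

For type $0$ we have $R=R_0^L$. For $b$ in a dense open set, $b_{j+i(n+1)}$ is a non-zero
multiple of $P^i(b_j)$ for $0\le j\le n$ and $0\le i\le m$. By Lemma~\ref{lemDom} and the chain rule,
$$
\Jac R(b)=\Bigl(1-\frac1p\Bigr)^L\prod_{j=0}^n\prod_{i=0}^{m-1}J\bigl(P^i(b_j)\bigr)
=\Bigl(1-\frac1p\Bigr)^L\,|V(b)|\prod_{j=0}^n\frac{|b_j|^n}{|P^m(b_j)|^n}.
$$
On $\Omega$ we have $|b_j|>1/2$ and $|P^m(b_j)|\le C$. Hence $\Jac R\ge|V|/C$ on a dense subset of
$\Omega$, and by continuity on all of $\Omega\cap\{w\ne0\}$. Together with \eqref{jacs}, this
proves (iv).
\end{proof}

\end{document}
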